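\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\f}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Sharp stability of geometric flows of closed forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the exponential stability of a parabolic flow of ``closed'' sections of a vector bundle. The rate is optimal, and the perturbation needs to be small only in a scale-invariant norm which, for flows in divergence form, is weaker than $C^0$. As applications we find, up to its endpoints, the range of parameters for which the modified Laplacian coflow is stable, and we answer two questions of Bedulli and Vezzoni about the balanced flow.
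\end{abstract}
\maketitle

\section{Introduction}
Bryant's Laplacian flow \cite{Bryant} deforms a closed ${\rm G}_2$-structure inside its cohomology class. After the gauge fixing of Bryant and Xu \cite{BX} it becomes parabolic, but only along closed forms. Its stability at torsion-free structures was obtained by Xu and Ye \cite{XY} and by Lotay and Wei \cite{LW}, for cohomologous perturbations small in $C^{2,\alpha}$ and in $C^9$ respectively. Recently Li and Li \cite{LL} showed that smallness in $C^0$ is enough.

In \cite{BV} Bedulli and Vezzoni proved a stability theorem for a whole class of such flows. It assumes that the linearization is symmetric and negative definite on exact sections and that the perturbation is small in every $C^j$-norm. In \cite{BVan} they allowed, for second order flows, a kernel orthogonal to the velocity. The theorem of \cite{BV} applies to Grigorian's modified Laplacian coflow \cite{Gri} when its parameter $A$ vanishes, and to the balanced flow of \cite{BVbal} at Ricci-flat K\"ahler metrics. It was asked in \cite{BV} whether in the latter case the limit is Calabi-Yau, and whether constant scalar curvature K\"ahler (cscK) metrics are stable as well.

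In the present paper we replace the hypotheses of \cite{BV} by a condition which is necessary and sufficient for exponential stability, and we determine the best rate and the best norm. For flows in divergence form this is the norm of the Zygmund space $B^0_{\infty,\infty}$, which contains $C^0$, $W^{1,\dim M}$ and BMO. The initial datum must take values in a compact, fibrewise convex set where the flow is parabolic, but it may be far from the stationary point in $C^0$.

For the Laplacian flow this improves \cite{LL}, and it covers the nearby cohomology classes too. For the modified coflow we show that a torsion-free structure is stable when $A$ lies in a bounded open interval containing $0$, and unstable when $A$ lies outside its closure. For the balanced flow we show that the limit near a Calabi-Yau metric is Calabi-Yau, and that the stability of a cscK metric is governed by an explicit quadratic form. Those with ${\rm Ric}\geq0$ are stable, while some negative K\"ahler-Einstein metrics are not. We do not settle in general the two endpoints of the interval, nor the case of a degenerate semidefinite form.

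Our condition is the normal stability of Pr\"uss, Simonett and Zacher \cite{PSZ}, who proved that it is sufficient for perturbations small in a strong norm. Our instability argument is a version of a classical one \cite{Henry}. Flows with data small in critical norms of $L^\infty$ type were studied by Koch and Lamm \cite{KL} and, for the Calabi flow, by He and Zeng \cite{HZ}. Chen, Hu and Nguyen \cite{CHN} proved local existence for the Peskin problem under a $B^1_{\infty,\infty}$ condition, and pointed out that Besov conditions should suffice for other quasilinear systems. Our estimate is obtained instead by a blow-up argument in the spirit of Simon \cite{Simon}, combined with a conservation law.

Section \ref{statement} contains the statement of the main result. Sections \ref{G2} and \ref{balanced} deal with ${\rm G}_2$-structures and with balanced metrics. The main result is proved in section \ref{proof}.

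\section{Statement of the main result}\label{statement}
Let $E$ be a vector bundle over a compact connected $N$-manifold $M$, both endowed with metrics. We fix finitely many trivializing charts, defined near the closed ball $\bar B_4\subset\R^N$, such that the balls $B_1$ cover $M$. In a chart, $\partial^j\f$ denotes the collection of the partial derivatives of order $j$. Let $m\geq1$ and $0\leq k\leq 2m$. Let $\mathcal O$ be an open subset of the jet bundle $J^kE$, and let $\mathcal U$ be the set of smooth sections $\f$ whose jet $J^k\f$ takes values in $\mathcal O$.

An expression has {\em weight} $p$ if it is a finite sum of terms
$$
b(x,J^k\f)(\partial^{k+i_1}\f,\dots,\partial^{k+i_q}\f),\qquad q\geq0,\quad i_1,\dots,i_q\geq1,\quad i_1+\dots+i_q\leq p,
$$
where $b$ is smooth on $\mathcal O$ with values in multilinear maps. Differentiation raises the weight by one. A differential operator $Q\colon\mathcal U\to C^\infty(M,E)$ of order $2m$ has {\em index} $k$ if in every chart
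\begin{itemize}
\item for $k\geq1$, $Q$ has weight $2m-k$;
\item for $k=0$, $Q=\sum_a\partial_aP^a+P^0$, where $P^0,\dots,P^N$ have weight $2m-1$.
\end{itemize}
Every operator of order $2m$ has index $2m$, and every quasilinear one has index $2m-1$. The flows of sections \ref{G2} and \ref{balanced} have index $0$.

The principal part of the linearization $Q_{*|\f}$ has the form $\sum_{|\beta|=2m}a^\beta(x,J^k\f)\partial^\beta$. We call $Q$ {\em parabolic} if on $\mathcal O$ the eigenvalues of $\sum a^\beta(i\xi)^\beta$ have negative real part for all $\xi\neq0$. In this case
\begin{equation}\label{flow}
\partial_t\f_t=Q(\f_t),\qquad \f_{|t=0}=\f_0
\end{equation}
has a unique maximal smooth solution in $\mathcal U$ for each $\f_0\in\mathcal U$. We assume that
\begin{enumerate}
\item[1.] $Q$ is parabolic of index $k$, and $Q(\bar\f)=0$;
\item[2.] $X$ is a closed subspace of $C^\infty(M,E)$, and solutions which start in $\bar\f+X$ remain there.
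\end{enumerate}
Lemma \ref{forms} and corollary \ref{hodge} below show that flows which are parabolic only along closed sections reduce to this situation.

Let $L$ be the restriction of $Q_{*|\bar\f}$ to $X$, and put
$$
Z=\ker L,\qquad \lambda_1=\inf\{-\Re\nu\,:\,\nu\neq0\mbox{ is a complex eigenvalue of }L\}.
$$
We say that $\bar\f$ is {\em normally stable} if
\begin{enumerate}
\item[(a)] the nonzero eigenvalues of $L$ have negative real part;
\item[(b)] $\ker L^2=Z$;
\item[(c)] there are stationary points $\f^z\in\bar\f+X$, depending continuously in $C^\infty$ on small $z\in Z$, such that $\|\f^z-\bar\f-z\|_{L^2}=o(|z|)$.
\end{enumerate}
Conditions (b) and (c) are trivial when $Z=0$.

Finally, write $[f]^\zeta_{x,r}=\int f(x+ry)\zeta(y)\,dy$ and define
$$
\|u\|_*=\|u\|_{C^{k-1}}+\sup\big|[\partial^ku]^\zeta_{x,r}\big|,
$$
where the first term is omitted if $k=0$. The supremum is over all charts, $x\in B_2$, $0<r\leq1$ and $\zeta\in C^\infty_c(B_1)$ with $|\nabla\zeta|\leq1$, subject to $\int\zeta=0$ when $r<1$. This is a norm for the Zygmund space $B^k_{\infty,\infty}$. It is dominated by the $C^k$-norm and, by the Poincar\'e inequality, by the $W^{k+1,N}$-norm.

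\begin{theorem}\label{main}
Under assumptions 1 and 2 the following are equivalent.
\begin{enumerate}
\item[(i)] $\bar\f$ is normally stable.
\item[(ii)] There is $\lambda>0$ such that for every compact $K\subset\mathcal O$ with convex fibres there are $\delta,C_j>0$ with the following property. If
$$
\f_0\in\bar\f+X,\qquad J^k\f_0(M)\subset K,\qquad \|\f_0-\bar\f\|_*<\delta,
$$
then the solution of \eqref{flow} exists for all $t\geq0$, and there is a stationary point $\f_\infty$ such that for every $j\geq1$
\begin{align}
\|\f_t-\bar\f\|_{C^{k+j}}&\leq C_j\min(t,1)^{-j/2m}\|\f_0-\bar\f\|_*,&& t>0,\label{smoothing}\\
\|\f_t-\f_\infty\|_{C^j}+\|Q(\f_t)\|_{C^j}&\leq C_j\,e^{-\lambda t}\|\f_0-\bar\f\|_*,&& t\geq1.\label{decay}
\end{align}
\item[(iii)] There are $l\in\mathbb N$ and $\lambda,\delta,C_j>0$ such that, if $\f_0\in\bar\f+X$ and $\|\f_0-\bar\f\|_{C^l}<\delta$, then the solution exists for all $t\geq0$ and $\|Q(\f_t)\|_{C^j}\leq C_je^{-\lambda t}\|\f_0-\bar\f\|_{C^l}$ for all $j$ and all $t\geq1$.
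\end{enumerate}
When they hold, $\f_\infty$ is one of the points $\f^z$. Every $\lambda\in(0,\lambda_1)$ is allowed, and no $\lambda>\lambda_1$ is. If $L$ is symmetric and negative definite, then $\f_\infty=\bar\f$ and $\lambda=\lambda_1$ is allowed.

If instead $Lv=\nu v$ with $v\neq0$, where $\sigma=\Re\nu$ is positive and maximal among the eigenvalues, then there is a solution in $\bar\f+X$ which tends to $\bar\f$ in $C^\infty$ as $t\to-\infty$ and satisfies
\begin{equation}\label{ancient}
\f_t=\bar\f+\Re(e^{\nu t}v)+O(e^{2\sigma t})\quad\mbox{in }C^{4m}.
\end{equation}
\end{theorem}

The condition involving $K$ is automatic for perturbations small in $C^k$. Estimate \eqref{smoothing} holds for no weaker norm, see remark \ref{optimal}.

The next two statements are proved in section \ref{proof}. The first one allows the cohomology class to vary.

\begin{cor}\label{classes}
Let $X'\subset X$ be a closed subspace containing $Q(\mathcal U\cap(\bar\f+X))$. If all the eigenvalues of $L_{|X'}$ have negative real part, then $\bar\f$ is normally stable. Moreover, in a $C^\infty$-neighbourhood of $\bar\f$, two stationary points in $\bar\f+X$ which differ by an element of $X'$ coincide.
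\end{cor}

The second one concerns the setting of \cite{BV}. Here $Q$ has order $2m$ and index $k$, is defined on the sections of an open subbundle $\mathcal E\subset E$, and need not be parabolic. Moreover $D$ and $D_+$ are linear differential operators with $\Im D\subset\ker D_+\subset C^\infty(M,E)$, and $\Phi=\ker D_+\cap C^\infty(M,\mathcal E)$.

\begin{cor}\label{hodge}
Assume that $C^\infty(M,E)=\Im D\oplus\ker D^*$ and $Q(\Phi)\subset\Im D$. Let $\bar\f\in\Phi$ be a stationary point such that $Q_{*|\bar\f}$ agrees on $\Im D$ with a strongly elliptic operator $L_{\bar\f}$ of order $2m$.
\begin{enumerate}
\item[1.] On $\bar\f+\Im D$ the operator $Q$ agrees with one to which theorem \ref{main} applies, with the same $k$, with $X=\Im D$ and with $\mathcal O$ a neighbourhood of $J^k\bar\f(M)$.
\item[2.] Suppose that all the eigenvalues of $L_{\bar\f}$ on $\Im D$ have negative real part, and let $0<\lambda<\lambda_1$ and $l\geq4m$. For every $\f_0\in\Phi$ close enough to $\bar\f$ in $C^{l+1}$, the solution in $\f_0+\Im D$ exists for all time, converges in $C^\infty$ to a stationary point, and satisfies
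$$
\|\f_t-\bar\f\|_{C^l}\leq C\|\f_0-\bar\f\|_{C^{l+1}},\qquad \|Q(\f_t)\|_{C^j}\leq C_j\|Q(\f_0)\|_{L^2}\,e^{-\lambda t}.
$$
The last estimate holds for $t\geq1$, with $C_j$ depending on a bound for finitely many derivatives of $\f_0$.
\end{enumerate}
\end{cor}

A Hodge system in the sense of \cite{BV} satisfies $DGD^*={\rm Id}$ on $\Im D$, where $G$ is the Green operator of an elliptic operator. Then $DG^*D^*$ is the orthogonal projection onto $\Im D$, so the decomposition above holds. Thus corollary \ref{hodge} extends the main theorem of \cite{BV}, where the rate is $\lambda_1/2$. It requires neither symmetry nor the elliptic operator on the domain of $D$ which is assumed there.

For differential forms no restriction on $\mathcal O$ is needed, thanks to a device of Hamilton \cite{Ham}.

\begin{lemma}\label{forms}
Let $E\subset\Lambda^pM$ be a subbundle, $k=0$, and $Q(\f)=dP(\f)\in C^\infty(M,E)$ with $P$ of weight $2m-1$. Assume that, for $\xi\neq0$, the symbol of $Q_*$ has eigenvalues with negative real part on $\{\chi\in E_x:\xi\wedge\chi=0\}$. Let $d^*$ be the formal adjoint of $d\colon C^\infty(M,E)\to\Omega^{p+1}(M)$. Then $Q-(d^*d)^m$ is parabolic of index $0$. Its flow takes closed forms to cohomologous closed forms, and on them it is the flow of $Q$.
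\end{lemma}
\begin{proof}
The symbol of $Q_*$ takes values in $\ker(\xi\wedge\cdot)$. The symbol of $(d^*d)^m$ vanishes on this space and is positive definite on its orthogonal complement. So the total symbol is block triangular, and the new operator is parabolic. Along its flow $\partial_td\f=-(dd^*)^md\f$, hence $\|d\f\|_{L^2}$ does not increase. A closed form therefore stays closed and has exact velocity.
\end{proof}

\section{From theorem \ref{main} to the Laplacian flow and coflow}\label{G2}
Let $\f$ be a ${\rm G}_2$-structure on a compact $7$-manifold, and $\psi=*\f$. We follow the conventions of \cite{Bryant} and denote by $\pi_1,\pi_7,\pi_{27}$ the type projections. The Laplacian flow is $\partial_t\f=\Delta_\f\f$ with $d\f=0$. The modified Laplacian coflow is
\begin{equation}\label{coflow}
\partial_t\psi=d\big(*d\f+2(A-{\rm tr}\,T)\f\big),\qquad d\psi=0,
\end{equation}
where ${\rm tr}\,T=\frac14*(d\f\wedge\f)$ and $A\in\R$. Both have unique short-time solutions \cite{BX,Gri}.

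Fix a torsion-free structure $\bar\f$ with dual form $\bar\psi$. We will see that the operator $d*$ preserves the space of exact forms in $\Omega^4_{27}$, where it has discrete spectrum, no kernel, and eigenvalues of both signs. Let $\mu_-<0<\mu_+$ be the eigenvalues closest to zero. Lotay and Stein \cite{LS} used the same operator to detect linear instability of nearly parallel structures under a normalized coflow.

\begin{theorem}\label{thmG2}
Let $K$ be a compact set of positive $4$-forms with convex fibres.
\begin{enumerate}
\item[1.] If $-\mu_+<2A<-\mu_-$, there is $\delta>0$ with the following property. For every closed $\psi_0$ with values in $K$ and $\|\psi_0-\bar\psi\|_*<\delta$, the flow \eqref{coflow} exists for all time and converges exponentially in $C^\infty$ to a torsion-free structure. If $[\psi_0]=[\bar\psi]$, the limit lies in ${\rm Diff}^0\cdot\bar\psi$.
\item[2.] If $2A<-\mu_+$ or $2A>-\mu_-$, there are $c>0$ and forms $\psi_0\in[\bar\psi]$, arbitrarily $C^\infty$-close to $\bar\psi$, for which $\|d\f_t\|_{L^2(g_t)}\geq c$ at some later time.
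\item[3.] The conclusion of item 1 holds for the Laplacian flow, with $3$-forms in place of $4$-forms.
\end{enumerate}
\end{theorem}

Here $\|\cdot\|_*$ is taken with $k=0$. We fix the gauge by the vector field $V(\psi)$ defined by
$$
\iota_V\psi=\pi_7\big(g^{ab}\iota_{\partial_a}\bar\nabla_b\psi\big),
$$
where $g$ and $\pi_7$ are those of $\psi$ and $\bar\nabla$ is the Levi-Civita connection of $\bar\psi$. Let $Q(\psi)$ be the right-hand side of \eqref{coflow} plus $d\iota_V\psi$.

\begin{lemma}\label{linG2}
The space of exact $4$-forms is the direct sum of
$$
X_1=d\Omega^3_7,\qquad X_2=d\Omega^3_1,\qquad X_3=\Omega^4_{27}\cap d\Omega^3.
$$
The operator $L=Q_{*|\bar\psi}$ preserves $X_1\oplus X_2$ and has only negative eigenvalues there. It preserves $X_3$, where it equals $-(d*)^2-2A\,d*$.
\end{lemma}
\begin{proof}
We drop the bars. The following identities are in \cite[Section 5]{Bryant}. For a function $f$ and a $1$-form $\alpha$,
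\begin{equation}\label{dirac}
(\pi_1+\pi_7)\,d\big(f\f+*(\alpha\wedge\f)\big)=\tfrac47(d^*\alpha)\psi+(df+\tfrac12{\rm curl}\,\alpha)\wedge\f,
\end{equation}
where ${\rm curl}\,\alpha=*(d\alpha\wedge\psi)$ is self-adjoint, ${\rm curl}\,d=0$ and ${\rm curl}^2=d^*d$. For $\gamma\in\Omega^3_{27}$ we have $\pi_1d\gamma=0$, and $\pi_7d\gamma=0$ if and only if $\pi_7d*\gamma=0$.

By \eqref{dirac}, the self-adjoint operator $\mathsf D=*(\pi_1+\pi_7)d$ on $\Omega^3_1\oplus\Omega^3_7$ is elliptic. Its kernel is given by constant $f$ and harmonic $\alpha$, so it consists of parallel forms. If $\chi$ is exact, then $*\chi$ is orthogonal to this kernel. Hence there is $\beta\in\Omega^3_1\oplus\Omega^3_7$, unique up to parallel forms, such that $\chi-d\beta\in\Omega^4_{27}$. This gives the decomposition.

A variation $\chi$ of $\psi$ induces the variation $\mathsf J\chi=*(\frac34\pi_1+\pi_7-\pi_{27})\chi$ of $\f$, see \cite{Joyce}. Since $2({\rm tr}\,T)\f=\frac72*\pi_1d\f$, we get
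$$
L\chi=d*(1-\tfrac72\pi_1)\,d\mathsf J\chi+2A\,d\mathsf J\chi-d\pi_7d^*\chi .
$$

If $\chi\in X_1$, then $\chi=\mathcal L_Y\psi$ for a vector field $Y$, and $\mathsf J\chi=\mathcal L_Y\f$ is closed. So $L\chi=-d\pi_7d^*\chi\in X_1$ and $\langle L\chi,\chi\rangle=-\|\pi_7d^*\chi\|^2$. This vanishes only if $\chi\perp X_1$, that is, only if $\chi=0$.

If $\chi=df\wedge\f\in X_2$, then $d\mathsf J\chi=d*\chi\in X_1$. By \eqref{dirac}, $\pi_1d*\chi=\frac47(\Delta f)\psi$. Also $d*d*\chi=\Delta\chi=d\Delta f\wedge\f$. Hence $L\chi\equiv-d\Delta f\wedge\f$ modulo $X_1$, and the eigenvalues on $X_1\oplus X_2$ are negative.

If $\chi\in X_3$, the identities for $\gamma=*\chi$ show that $d*\chi\in X_3$ and $\pi_7d^*\chi=0$. Since $d\mathsf J\chi=-d*\chi$, the formula on $X_3$ follows.
\end{proof}

On $X_3$ the operator $d*$ is symmetric and its square is $\Delta$. So its spectrum is discrete and does not contain $0$. To see that both signs occur, let $\Pi_{\rm ex}$ be the Hodge projection onto exact forms. The projection $\Pi=(1-d\mathsf D^{-1}*(\pi_1+\pi_7))\Pi_{\rm ex}$ onto $X_3$ is pseudodifferential of order zero. Its principal symbol is even in $\xi$ and has image $\{\chi\in\Lambda^4_{27}:\xi\wedge\chi=0\}$, of dimension at least $20-8$. The symbol of $d*$ is odd and is an automorphism of this image. Thus $\Pi^*(d*)\Pi$ has a nonzero odd principal symbol and cannot be semidefinite.

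\begin{proof}[Proof of theorem \ref{thmG2}]
We have $Q=dP$ with $P$ of weight $1$. The symbol of $Q_*$ at a point is the symbol of $L$ for a constant structure on a flat torus with $A=0$, and this $L$ is homogeneous with constant coefficients. A closed Fourier mode of frequency $\xi\neq0$ is exact, and every $\xi$ occurs for some lattice. So lemma \ref{linG2} shows that the hypothesis of lemma \ref{forms} holds at all positive forms.

The eigenvalues of $L$ on $X_3$ are $-\mu(\mu+2A)$, where $\mu$ runs through the spectrum of $d*$. In case 1 they are all negative. We apply corollary \ref{classes} and theorem \ref{main}, with $X$ the closed forms and $X'$ the exact forms. The gauge-fixed flow $\tilde\psi_t$ then converges exponentially to the only stationary point $\tilde\psi_\infty\in[\psi_0]$ near $\bar\psi$. If $\phi_t$ is the flow of $-V(\tilde\psi_t)$, then $\psi_t=\phi_t^*\tilde\psi_t$ solves \eqref{coflow}.

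We claim that $\tilde\psi_\infty$ is torsion-free. By Joyce's theorem \cite[Section 10.4]{Joyce}, there is a smooth family of torsion-free structures through $\bar\f$, parametrized by their classes in $H^3(M,\R)$. On this family $[\f]\mapsto[\psi]$ is a local diffeomorphism, because its differential is $\mathsf J^{-1}$ on harmonic forms. So $[\psi_0]$ contains a torsion-free $\psi'$ close to $\bar\psi$. By uniqueness for \eqref{coflow}, the gauge-fixed flow from $\psi'$ consists of pull-backs of $\psi'$. Its limit is therefore torsion-free, and it equals $\tilde\psi_\infty$ by corollary \ref{classes}.

It follows that the right-hand side of \eqref{coflow} at $\tilde\psi_t$ decays exponentially in $C^\infty$. By diffeomorphism invariance, $\partial_t\psi_t$, $\partial_tg_t$ and all their covariant derivatives decay exponentially with respect to $g_t$. Integrating in time as in \cite[Section 14]{Ham}, we find that $g_t$ and $\psi_t$ converge exponentially in $C^\infty$, and the limit is torsion-free. If $[\psi_0]=[\bar\psi]$, then $\tilde\psi_\infty=\bar\psi$ and $V(\tilde\psi_t)$ decays exponentially. So $\phi_t$ converges in ${\rm Diff}^0$.

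In case 2 the largest eigenvalue $\sigma$ is positive and has a real eigenform $v\in X_3$. Along the solution \eqref{ancient} we have $d\tilde\f_t=-e^{\sigma t}d*v+O(e^{2\sigma t})$, which is nonzero at some time $t_1$. It suffices to take $\psi_0=\tilde\psi_{t_0}$ with $t_0\to-\infty$.

For item 3 we use the gauge of Bryant and Xu \cite{BX}, with background connection $\bar\nabla$. The resulting operator is $dP$ with $P$ of weight $1$, and its linearization at the torsion-free background is $-\Delta$ on closed forms \cite{BX,LW}. The proof of item 1 then applies unchanged.
\end{proof}

\subsection{Examples and remarks}
\begin{ex}
Let $\beta$ be a linear primitive, in a chart, of a small constant form. Let $f_\epsilon$ be a logarithmic cut-off between the radii $\epsilon^2$ and $\epsilon$. Then $d(f_\epsilon\beta)\to0$ in $W^{1,7}$, while its value at the origin is fixed. So theorem \ref{thmG2} covers sequences of data which do not tend to $\bar\psi$, or to $\bar\f$, in $C^0$.
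\end{ex}

\begin{ex}
On a flat torus $\mu_\pm=\pm2\pi\ell$, where $\ell$ is the length of a shortest nonzero vector of the dual lattice. We show that here exponential stability holds exactly when $|A|<\pi\ell$. Let $x$ be the Euclidean coordinate along such a vector, and write $\bar\f=dx\wedge\omega+\Re(dz_1\wedge dz_2\wedge dz_3)$. For $\mu=\pm2\pi\ell$ and $r\in\R$ put $h=1/\cosh r$ and
$$
\Omega=(\cosh r\,dz_1+\sinh r\,e^{i\mu x}d\bar z_1)\wedge dz_2\wedge dz_3,\qquad \f=h\,dx\wedge\omega+\Re\Omega .
$$
Then $\psi=\frac12\omega^2-h\,dx\wedge\Im\Omega$ lies in $[\bar\psi]$. We have $\partial_x\Omega=ia\Omega+\Xi$, where $a=-\mu\sinh^2r$ and $\Xi$ is primitive of type $(2,1)$. This gives $*d\f=h^{-1}\Re(a\Omega+i\Xi)$ and ${\rm tr}\,T=a/h$. So \eqref{coflow} becomes $\partial_t(h\Omega)=h^{-1}\partial_x^2\Omega-2iA\,\partial_x\Omega$, that is,
$$
\tfrac{d}{dt}\tanh r=\mu\sinh r\,(2A-\mu\cosh r).
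$$
At the endpoints $2A=\mu$ the torsion decays only like $t^{-1/2}$.
\end{ex}

\section{From theorem \ref{main} to the balanced flow}\label{balanced}
Let $M$ be a compact complex manifold of dimension $n\geq2$. Put $D=i\partial\bar\partial$ and $\omega_j=\omega^j/j!$, with $\omega_j=0$ for $j<0$. A Hermitian form $\omega$ is determined by the positive form $\f=*\omega=\omega_{n-1}$, and it is balanced when $d\f=0$. For $\kappa>0$ we consider
\begin{equation}\label{bflow}
\partial_t\f=Q(\f):=D*(\rho\wedge\omega+\kappa D\omega),\qquad d\f=0,
\end{equation}
where $\rho$ is the Chern-Ricci form. For closed $\f$ the term $D*D\omega$ is the Bott-Chern Laplacian of $\f$, so $\kappa=n-1$ gives the balanced flow as written in \cite{BV}. On K\"ahler metrics \eqref{bflow} is the Calabi flow, which is stable at cscK metrics by Chen and He \cite{CH}.

Let $\bar\omega$ be a cscK metric, and let $\mathcal Y$ be the space of real primitive coexact $(1,1)$-forms. On $\mathcal Y$ we define
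$$
\mathcal B(\alpha)=\kappa\|D\alpha\|^2_{L^2}+\langle{\rm Ric}\cdot\partial\alpha,\partial\alpha\rangle_{L^2},
$$
where the Ricci endomorphism acts on forms as a derivation. The K\"ahler identities give
\begin{equation}\label{box}
\|D\alpha\|^2=\|\square\alpha\|^2,\qquad\|\partial\alpha\|^2=\langle\square\alpha,\alpha\rangle,\qquad\mbox{where }\square=\tfrac12\Delta,\quad\alpha\in\mathcal Y.
\end{equation}
Hence $\mathcal B$ is positive definite if ${\rm Ric}\geq0$, or if $\kappa$ is large. For $n=2$ we have $\mathcal Y=0$.

\begin{theorem}\label{thmbal}
Let $\bar\omega$ be a cscK metric on $M$.
\begin{enumerate}
\item[1.] Suppose that $\mathcal B$ is positive definite. For every $C_0>1$ there is $\delta>0$ such that, if $\omega_0$ is balanced and
$$
C_0^{-1}\bar\omega\leq\omega_0\leq C_0\bar\omega,\qquad\|\f_0-\bar\f\|_*<\delta,\qquad[\f_0]=[\bar\f],
$$
then \eqref{bflow} exists for all time and converges exponentially in $C^\infty$ to the pull-back of $\bar\omega$ by a biholomorphism.
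\item[2.] If moreover no nonconstant real function has holomorphic gradient, the condition $[\f_0]=[\bar\f]$ can be dropped, and the limit is a cscK metric. In particular this applies when $\bar\omega$ is Ricci-flat, and then the limit is K\"ahler and Ricci-flat.
\item[3.] If $\mathcal B$ takes a negative value, there is a solution made of non-K\"ahler metrics which converges to $\bar\omega$ as $t\to-\infty$. So $\bar\omega$ is unstable.
\end{enumerate}
\end{theorem}

\begin{proof}
We first compute $L$ on exact forms, dropping the bars. Let $s={\rm tr}_\omega\rho$. For every Hermitian metric $*(\rho\wedge\omega)=s\,\omega_{n-2}-\rho\wedge\omega_{n-3}$. A variation $\alpha$ of $\omega$ corresponds to the variation $\chi=\alpha\wedge\omega_{n-2}$ of $\f$. Since $s$ is constant and $\dot\rho$ is closed,
\begin{equation}\label{Lbal}
L\chi=D\dot s\wedge\omega_{n-2}+D\alpha\wedge\Theta+\kappa D*D\alpha,\qquad\Theta=s\,\omega_{n-3}-\rho\wedge\omega_{n-4}.
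\end{equation}
If $\chi$ is exact, then ${\rm tr}_\omega\alpha$ has mean zero, so $\alpha=Df+\alpha_0$ with $\alpha_0$ primitive. The form $*\alpha_0=-\alpha_0\wedge\omega_{n-2}$ is then exact, so $\alpha_0\in\mathcal Y$. Thus the space of exact real $(n-1,n-1)$-forms is the orthogonal sum of $X_1=\{Df\wedge\omega_{n-2}\}$ and $X_2=*\mathcal Y$.

By \eqref{Lbal}, $L$ preserves $X_1$ and acts there by $f\mapsto\dot s$. At a cscK metric this is minus the Lichnerowicz operator. The latter is self-adjoint and nonnegative, and its kernel consists of the functions with holomorphic gradient \cite[Chapter 4]{Sz}.

Now let $\chi,\chi'\in X_2$ correspond to $\alpha,\alpha'\in\mathcal Y$. Then $*\chi'=-\alpha'$ and
$$
\langle L\chi,\chi'\rangle=-\kappa\langle D\alpha,D\alpha'\rangle-\int_MD\alpha\wedge\alpha'\wedge\Theta .
$$
This is symmetric because $\Theta$ is closed. For $\alpha'=\alpha$ the integral equals $\int i\bar\beta\wedge\beta\wedge\Theta$, where $\beta=\partial\alpha$ is a primitive $(2,1)$-form. For every $(2,1)$-form $\gamma$ we have $i\bar\beta\wedge\gamma\wedge\omega_{n-3}=\langle\gamma,\beta\rangle\omega_n$. The derivation ${\rm Ric}$ sends $\omega$ to $2\rho$ and multiplies top forms by $2s$. Applying it to $i\bar\beta\wedge\beta\wedge\omega_{n-3}$ gives $i\bar\beta\wedge\beta\wedge\Theta=\langle{\rm Ric}\cdot\beta,\beta\rangle\omega_n$. So $L$ is block triangular, and the block on $X_2$ is symmetric with
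$$
\langle L\chi,\chi\rangle=-\mathcal B(\alpha).
$$

On flat tori it follows that all the eigenvalues of $L$ on exact forms are negative. As in section \ref{G2}, this verifies the hypothesis of lemma \ref{forms} at all positive forms, with $m=2$. The bounds on $\omega_0$ place $\f_0$ in the set $K=\{C_0^{1-n}\bar\f\leq\f\leq C_0^{n-1}\bar\f\}$, which is compact with convex fibres.

For item 1 let $X=X_1\oplus X_2$. Conditions (a) and (b) follow from the triangular form, and $Z$ corresponds to the functions $f$ with holomorphic gradient. Pulling back $\bar\omega$ by the time-one flow of $\frac12\nabla f$ gives the family required in (c). Theorem \ref{main} concludes.

For item 2 we apply corollary \ref{classes}, with $X$ the closed and $X'$ the exact real $(n-1,n-1)$-forms. Under the stated hypothesis, every K\"ahler class near $[\bar\omega]$ contains a cscK metric near $\bar\omega$, by the implicit function theorem \cite{LeS}. By the hard Lefschetz theorem $[\omega]\mapsto[\omega_{n-1}]$ is a local diffeomorphism from $H^{1,1}(M,\R)$ to $H^{n-1,n-1}(M,\R)$. So every nearby class contains a cscK stationary point, and by uniqueness this is the limit. If $\bar\omega$ is Ricci-flat, holomorphic vector fields are parallel, so the hypothesis holds. As $c_1(M)=0$, every cscK metric is then Ricci-flat.

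For item 3 take $\chi\in X_2$ with $\mathcal B(\alpha)<0$. Let $h(t)$ be the squared $L^2$-norm of the $X_2$-component of $e^{tL}\chi$. By symmetry and the Cauchy-Schwarz inequality $hh''\geq(h')^2$, and $h'(0)>0$. So $h$ grows exponentially, and lemma \ref{spectrum} gives an eigenvalue with positive real part. Every such eigenvalue has an eigenform with nonzero $X_2$-component. It is therefore real, and the corresponding variation of $\omega$ is not closed. The claim follows from \eqref{ancient}.
\end{proof}

\begin{ex}
Let $M=\Sigma_1\times\dots\times\Sigma_n$, with $n\geq3$, be a product of compact hyperbolic surfaces with area forms $\vartheta_1,\dots,\vartheta_n$. The product metric is K\"ahler-Einstein with ${\rm Ric}=-g$. If $\square f=\mu f$ on $\Sigma_1$ with $\mu>0$, then $\alpha=f(\vartheta_2-\vartheta_3)$ lies in $\mathcal Y$, and \eqref{box} gives
$$
\mathcal B(\alpha)=\mu(\kappa\mu-3)\|\alpha\|^2_{L^2}.
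$$
Hyperbolic surfaces can have arbitrarily small positive eigenvalues \cite[Chapter 8]{Buser}. Hence for every $n\geq3$ and every $\kappa>0$ there are unstable K\"ahler-Einstein metrics.
\end{ex}

\section{Proof of theorem \ref{main}}\label{proof}
We use the classical Schauder theory of linear parabolic systems \cite{Eid,Sol}. For non-integer $\gamma>0$ let $\mathcal C^\gamma$ be the parabolic H\"older space in which a time derivative counts as $2m$ space derivatives. Let $L_t$ be parabolic of order $2m$ with coefficients in $\mathcal C^\gamma$. Then $u\mapsto(\partial_tu-L_tu,u_0)$ is an isomorphism from $\mathcal C^{2m+\gamma}(M\times[0,1])$ onto $\mathcal C^\gamma(M\times[0,1])\times C^{2m+\gamma}(M)$. Moreover, the $\mathcal C^{2m+\gamma}$-norm of $u$ on a cylinder is bounded by $C(\|\partial_tu-L_tu\|_{\mathcal C^\gamma}+\|u\|_{L^2})$, taken on a larger cylinder with the same final time. These facts give local existence, uniqueness, interior regularity and smooth dependence on the data for \eqref{flow}.

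Translation preserves the index, so we assume $\bar\f=0$ and denote solutions by $u_t$. In a chart let $v=\partial^ku$. By the definition of index, the equation for $v$ can be written in two ways:
\begin{equation}\label{twoforms}
\partial_tv=\sum_a\partial_aF^a+F^0=\sum_{|\beta|=2m}a^\beta(x,J^ku)\,\partial^\beta v+R.
\end{equation}
Here $F^0,\dots,F^N$ have weight $2m-1$, while $R$ has weight $2m$ and contains no derivative of $u$ of order $k+2m$. For $j<k$ the expression $\partial_t\partial^ju$ has weight $2m-1$. Since $Q(0)=0$, we may assume that all these expressions vanish at $u=0$. Their terms with $q=0$ then have the form $b(x,J^ku)J^ku$. Put
$$
\mathcal N(t)=\sum_{j=1}^{2m}t^{j/2m}\|u_t\|_{C^{k+j}}.
$$

\begin{lemma}[Interior estimate]\label{interior}
Let $K'\subset\mathcal O$ be compact. Let $u$ be a solution on an interval $[0,T)$ or $[0,T]$, with $T\leq1$, such that $J^ku_t(M)\subset K'$ and $\mathcal N(t)\leq\eta\leq1$. Then
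\begin{gather}
\big|[v_t-v_0]^\zeta_{x,r}\big|\leq C\eta\,t^{1/2m}r^{-1}\sup|\nabla\zeta|,\qquad\|u_t-u_0\|_{C^{k-1}}\leq C\eta\,t^{1/2m},\label{cons}\\
\|u_t\|_{C^{k+j}}\leq C_j\,\eta\,t^{-j/2m},\label{higher}
\end{gather}
for $x\in B_2$, $r\leq1$, $\zeta\in C_c^\infty(B_1)$ and $j\geq1$. The constants depend only on $Q$, $K'$ and $j$.
\end{lemma}
\begin{proof}
An expression of weight $p$, with $1\leq p\leq2m$, which vanishes at $u=0$ is bounded by $C\eta t^{-p/2m}$. For $p=2m-1$ this is integrable in time. So \eqref{cons} follows from the first form of \eqref{twoforms}, after an integration by parts, and from the equations for $\partial^ju$ with $j<k$.

Fix $x_0\in B_1$ and $t_0>0$, let $r=t_0^{1/2m}$, and set
\begin{equation}\label{rescale}
U(y,s)=J^ku(x_0+ry,t_0s),\qquad w(y,s)=\frac{v(x_0+ry,t_0s)-v(x_0,t_0)}{\eta}.
\end{equation}
The second form of \eqref{twoforms} becomes
\begin{equation}\label{weq}
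\partial_sw=\sum_{|\beta|=2m}a^\beta(x_0+ry,U)\,\partial^\beta w+f .
\end{equation}
Here $f$ is a sum of terms of the two types
\begin{equation}\label{terms}
r^{2m-p}\eta^{q-1}\,b(x_0+ry,U)(\partial^{i_1}w,\dots,\partial^{i_q}w),\qquad r^{2m-1}\,b(x_0+ry,U)\,\frac{rU}{\eta},
\end{equation}
with $q\geq1$, $1\leq i_1,\dots,i_q\leq2m-1$ and $p=i_1+\dots+i_q\leq2m$.

On $B_1\times[\frac12,1]$ the functions $w$, $U$ and $rU/\eta$ are bounded, together with their $s$-derivative and their $y$-derivatives up to order $2m$. By interpolation, $f$ and the coefficients of \eqref{weq} are bounded in $\mathcal C^\gamma$ for some $\gamma\in(0,1)$. So $w$ is bounded in $\mathcal C^{2m+\gamma}$ on a smaller cylinder. The $y$-derivative of a component of $U$, or of $rU/\eta$, is a bounded multiple of another such component or of $\partial w$. We can therefore differentiate \eqref{weq} in $y$ and repeat the argument. This gives $|\partial^jw(0,1)|\leq C_j$, which is \eqref{higher}.
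\end{proof}

The main step is the following estimate, which requires no stability assumption.

\begin{prop}\label{key}
For every compact $K\subset\mathcal O$ with convex fibres there are $\delta_0,C_j>0$ and $\tau\in(0,\frac12]$ with the following property. If $J^ku_0(M)\subset K$ and $\|u_0\|_*\leq\delta_0$, then the solution exists on $[0,\tau]$ and
$$
\|u_t\|_{C^{k+j}}\leq C_j\,t^{-j/2m}\|u_0\|_*\qquad\mbox{for }0<t\leq\tau,\ j\geq1.
$$
\end{prop}
\begin{proof}
Let $K'\subset\mathcal O$ be a compact neighbourhood of $K$. By lemma \ref{interior} it suffices to find an integer $i\geq2$ such that every solution with $J^ku_0(M)\subset K$ and $0<\|u_0\|_*\leq i^{-2}$ exists on $[0,1/i]$ and satisfies there
$$
\mathcal N(t)<i\|u_0\|_*,\qquad J^ku_t(M)\subset{\rm int}\,K'.
$$
These conditions hold at $t=0$, and by \eqref{higher} the solution cannot cease to exist before one of them fails.

Suppose that there is no such $i$. Then for each $i$ there is a solution $u^i$ for which one of the conditions fails at a first time $T_i\in(0,1/i]$. Put $\eta_i=i\|u^i_0\|_*$ and $r_i=T_i^{1/2m}$, so that
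$$
\eta_i\to0,\qquad r_i\to0,\qquad\|u_0^i\|_*=o(\eta_i).
$$
Lemma \ref{interior} applies on $[0,T_i]$. Let $x_i$ be an arbitrary sequence of points. Passing to a subsequence, we may assume that they lie in the ball $B_1$ of one chart and converge to a point $x_\infty$. Fix $\zeta_0\in C_c^\infty(B_1)$ with $\zeta_0\geq0$ and $\int\zeta_0=1$.

\smallskip\noindent{\em Step 1: the jets stay near $K$.}
At time $T_i$ the oscillation of $v^i$ on the ball of centre $x_i$ and radius $r_i$ is $O(\eta_i)$. Together with \eqref{cons} this gives
$$
\big|J^ku^i(x_i,T_i)-[J^ku^i_0]^{\zeta_0}_{x_i,r_i}\big|\leq C\eta_i .
$$
The second term is an average of points of $K$ whose base points tend to $x_\infty$. As $K$ is compact with convex fibres, a subsequence of $J^ku^i(x_i,T_i)$ converges to some $c\in K$. Since the $x_i$ are arbitrary, the condition on the jets does not fail for large $i$. Hence $\mathcal N(T_i)=\eta_i$.

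\smallskip\noindent{\em Step 2: the blow-up limit is constant in space.}
Define $U^i$ and $w^i$ by \eqref{rescale} at the point $(x_i,T_i)$. By \eqref{higher}, $|\partial^jw^i|\leq C_js^{-j/2m}$ for $j\geq1$. Also $|\partial_sw^i|\leq C/s$ and $w^i(0,1)=0$. So a subsequence of $w^i$ converges, with all its $y$-derivatives, locally uniformly on $\R^N\times(0,1]$ to a function $w$. The derivatives of $U^i$ are locally $O(\eta_i)$, so $U^i\to c$. Each term in \eqref{terms} contains a positive power of $r_i$ or of $\eta_i$, because $q=1$ forces $p\leq2m-1$. Hence $w$ solves the constant coefficient system
$$
\partial_sw=\sum_{|\beta|=2m}a^\beta(c)\,\partial^\beta w .
$$

Let $\zeta\in C_c^\infty(B_1)$ have mean zero and $|\nabla\zeta|\leq1$. By \eqref{cons} and the definition of $\|\cdot\|_*$,
$$
\big|[w^i(\cdot,s)]^\zeta_{y,1}\big|\leq\|u^i_0\|_*/\eta_i+Cs^{1/2m}\qquad\mbox{for }|y|<1/r_i .
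$$
So $W(y,s)=[w(\cdot,s)]^\zeta_{y,1}$ solves the same system and satisfies $|W|\leq Cs^{1/2m}$. Being bounded, it is given by $W(\cdot,1)=\Gamma_{1-s}*W(\cdot,s)$, where $\Gamma$ is the fundamental solution. By scaling, $\|\Gamma_t\|_{L^1}$ does not depend on $t$. Letting $s\to0$ we get $W(\cdot,1)=0$. As $\zeta$ is arbitrary, $w(\cdot,1)$ is constant.

Choosing the points $x_i$ where $|\partial^jv^i_{T_i}|$ is almost maximal, we conclude that
\begin{equation}\label{small}
r_i^j\sup|\partial^jv^i_{T_i}|=o(\eta_i)\qquad\mbox{for }1\leq j\leq2m.
\end{equation}

\smallskip\noindent{\em Step 3: the lower order terms.}
Fix $\varrho\in(0,1)$. Testing at scale $1$ gives $|[v^i_0]^{\zeta_0}_{x,\varrho}|\leq C_\varrho\|u^i_0\|_*$. By \eqref{cons} and the bound on $\partial v^i$,
$$
|v^i(x,T_i)|\leq\big|[v^i_{T_i}]^{\zeta_0}_{x,\varrho}\big|+C\varrho\,\eta_i/r_i\leq C_\varrho\,\eta_i+C\varrho\,\eta_i/r_i .
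$$
Also $\|u^i_{T_i}\|_{C^{k-1}}\leq C\eta_i$. Letting $i\to\infty$ and then $\varrho\to0$, we get $r_i\|u^i_{T_i}\|_{C^k}=o(\eta_i)$. With \eqref{small} this gives $\mathcal N(T_i)=o(\eta_i)$, contradicting step 1.
\end{proof}

\begin{rem}\label{optimal}
The estimate can be reversed. Under the hypotheses of lemma \ref{interior} on $[0,1]$, apply \eqref{cons} with $t=r^{2m}$. If $\int\zeta=0$ or $r=1$, then $|[v_t]^\zeta_{x,r}|\leq C\eta$, and we obtain $\|u_0\|_*\leq C\eta$. So along the solutions in (ii) the quantities $\|u_0\|_*$ and $\sup_{t\leq1}\mathcal N(t)$ are comparable, for every $Q$.

With a subcritical norm even existence can fail. On the circle take $Q(u)=-u''''$, $k=0$, $\mathcal O=\{|u|<1\}$, and let $X$ be the functions of mean zero. The fundamental solution changes sign, so $\|\Gamma_1\|_{L^1}>1$. Hence there is $f\in C_c^\infty(\R)$ of mean zero with $\sup|f|<1$ and $(\Gamma_1*f)(0)>1$. The data $f(x/\epsilon)$ tend to zero in $L^p$ for all $p<\infty$, hence in $B^s_{\infty,\infty}$ for all $s<0$. For small $\epsilon$ their solutions leave $\mathcal U$ before time $\epsilon^4$.
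\end{rem}

We now turn to large times. Fix $l\geq4m$ and $\gamma\in(0,1)$. Let $\|\cdot\|$ be the $C^{l,\gamma}$-norm and $\mathcal X$ the closure of $X$ in this norm. By the implicit function theorem, the solution maps $S_t$ are smooth near $0$ in $C^{l,\gamma}$, uniformly for $t\in[0,1]$. By density they send a neighbourhood of $0$ in $\mathcal X$ into $\mathcal X$, and their differential at $0$ is the linear flow $e^{tL}$. Lemma \ref{interior} shows that, for fixed $\tau>0$ and for solutions which are small in the norm $\|\cdot\|$,
\begin{equation}\label{gain}
\|u_t\|_{C^j}\leq C_j\sup_{t-\tau/2\leq s\leq t}\|u_s\|.
\end{equation}
We write $S=S_1$ and $\mathsf T=e^L$, so that $S(u)=\mathsf Tu+\mathsf R(u)$ with $\mathsf R(u)=O(\|u\|^2)$.

\begin{lemma}\label{spectrum}
The smooth elements of $\mathcal X$ lie in $X$. The operator $\mathsf T$ is compact on $\mathcal X$. Its nonzero spectrum consists of the numbers $e^\nu$, with $\nu$ an eigenvalue of $L$, and its generalized eigenspaces are sums of those of $L$.
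\end{lemma}
\begin{proof}
For $v\in X$ we have $\epsilon^{-1}S_t(\epsilon v)\to e^{tL}v$ in $C^\infty$, so $e^{tL}X\subset X$. For $t>0$ the linear flow is continuous from $C^{l,\gamma}$ to $C^\infty$. Hence it maps $\mathcal X$ into $X$, and $\mathsf T$ is compact. A smooth $u\in\mathcal X$ is the $C^\infty$-limit of $e^{tL}u$ as $t\to0$, so it lies in $X$. Each generalized eigenspace of $\mathsf T$ with nonzero eigenvalue is a finite-dimensional subspace of $X\otimes\mathbb C$, invariant under $e^{tL}$. On it $\mathsf T$ is the exponential of the matrix $L$.
\end{proof}

If (a) and (b) hold, the lemma gives $\lambda_1>0$ and an invariant splitting $\mathcal X=Z\oplus\mathcal X_s$. Here $\mathsf T$ is the identity on $Z$ and has spectral radius $e^{-\lambda_1}$ on $\mathcal X_s$. Let $\pi$ be the projection onto $Z$. By the implicit function theorem, the small solutions of $(1-\pi)(S(u)-u)=0$ form a graph
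$$
\mathcal G=\{z+h(z)\},\qquad h\colon Z\to\mathcal X_s\mbox{ smooth near }0,\qquad h(z)=O(|z|^2).
$$
Every small stationary point in $X$ lies on $\mathcal G$.

\begin{proof}[Proof of theorem \ref{main}]
(i)$\Rightarrow$(ii). The points $\f^z$ lie on $\mathcal G$, so $\pi\f^z=z+o(|z|)$. By Brouwer's theorem their projections cover a neighbourhood of $0$ in $Z$. Hence near $0$ the graph consists of the stationary points $\f^z$.

Let $0<\lambda<\lambda_1$. Choose an equivalent norm $|\cdot|$ on $\mathcal X_s$ in which $\mathsf T$ has norm less than $e^{-\lambda}$. Use the coordinates $(z,y)$ given by $u=z+h(z)+y$ with $y\in\mathcal X_s$. In these coordinates $S$ fixes every point $(z,0)$ and has differential ${\rm Id}\oplus\mathsf T$ at the origin. So near the origin $S(z,y)=(z',y')$ with
$$
|z'-z|\leq|y|,\qquad|y'|\leq e^{-\lambda}|y| .
$$
It follows that the orbit of a small $u\in\mathcal X$ stays within $C\|u\|$ of the origin and converges to some $u_\infty\in\mathcal G$, with $\|S^n(u)-u_\infty\|\leq Ce^{-\lambda n}\|u\|$. The maps $S_t$, $0\leq t\leq1$, are uniformly Lipschitz and fix $u_\infty$. So the same bounds hold at all times.

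We apply this to $u=u_\tau$, which satisfies $\|u_\tau\|\leq C\|u_0\|_*$ by proposition \ref{key}. That proposition and \eqref{gain} then give \eqref{smoothing}. For $t\geq\tau$ the difference $u_t-u_\infty$ solves a linear parabolic system whose coefficients are bounded with all their derivatives. The interior estimates give \eqref{decay}.

If $L$ is symmetric and negative definite, then $Z=0$ and $u_\infty=0$. There are no Jordan blocks, so $\|\mathsf T^n\|\leq Ce^{-\lambda_1n}$. Insert the bound already proved, with $\lambda>\lambda_1/2$, in
$$
S^n(u)=\mathsf T^nu+\sum_{0\leq i<n}\mathsf T^{n-1-i}\mathsf R(S^i(u)).
$$
This gives $\|S^n(u)\|\leq Ce^{-\lambda_1n}\|u\|$, and we conclude as before.

\smallskip
(ii)$\Rightarrow$(iii). Take for $K$ a thin bundle of closed balls around the zero section.

\smallskip
(iii)$\Rightarrow$(i). For $v\in X$ apply (iii) to $\epsilon v$, divide by $\epsilon$ and let $\epsilon\to0$. We get $\|Le^{tL}v\|_{C^0}\leq C_ve^{-\lambda t}$ for $t\geq1$. So every nonzero eigenvalue has $\Re\nu\leq-\lambda$, which proves (a) and $\lambda\leq\lambda_1$. If $L^2v=0$, then $Le^{tL}v=Lv$, so $Lv=0$. This is (b).

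For small $z\in Z$, integrating (iii) in time shows that $S_t(z)$ has a limit $\f^z\in X$ with
$$
\|S_t(z)-\f^z\|_{C^j}\leq C_je^{-\lambda t}|z|,\qquad t\geq1.
$$
The convergence is uniform in $z$, so $\f^z$ is continuous in $z$, and $\f^0=0$. In particular, for small $z$ it lies in $\mathcal U$ and is stationary. For fixed $t$ we have $S_t(z)=z+o(|z|)$. Hence $\limsup_{z\to0}\|\f^z-z\|_{L^2}/|z|\leq Ce^{-\lambda t}$ for every $t\geq1$, which is (c).

\smallskip
It remains to construct the solution \eqref{ancient}. Let $v_n=\Re(e^{\nu n}v)$, so that $\mathsf Tv_n=v_{n+1}$. By lemma \ref{spectrum}, $\|\mathsf T^n\|\leq Ce^{3\sigma n/2}$ for $n\geq0$. Consider the equation
$$
u_n=v_n+\sum_{i<n}\mathsf T^{n-1-i}\mathsf R(u_i),\qquad n\leq n_0,
$$
for sequences in $\mathcal X$ with $\sup_ne^{-\sigma n}\|u_n-v_n\|\leq1$. The sum is $O(e^{2\sigma n})$, and in this weighted norm its Lipschitz constant is $O(e^{\sigma n_0})$. For $n_0$ very negative there is therefore a solution, and it satisfies $u_{n+1}=S(u_n)$. The resulting solution of the flow is smooth, lies in $X$ by lemma \ref{spectrum}, and satisfies \eqref{ancient}. By \eqref{gain} it tends to $0$ in $C^\infty$.
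\end{proof}

\begin{proof}[Proof of corollary \ref{classes}]
Since $LX\subset X'$, eigenvectors with nonzero eigenvalue lie in $X'\otimes\mathbb C$. This gives (a), and (b) follows because $L$ is injective on $X'$. Let $\mathcal X'$ be the closure of $X'$ in $\mathcal X$. Then $S_t(u)-u\in\mathcal X'$ for small $u\in\mathcal X$, and $\mathcal X_s=(\mathsf T-1)\mathcal X\subset\mathcal X'$. As in lemma \ref{spectrum}, the smooth elements of $\mathcal X'$ lie in $X'$. So $\mathcal X'\cap Z=0$ and $\mathcal X'=\mathcal X_s$.

Consequently $\mathcal G$ is the set of small fixed points of $S$, and it meets each coset of $\mathcal X'$ at most once. If $u\in\mathcal G$ is small, then $S_t(u)$ is a fixed point in the same coset, so it equals $u$. Thus $u$ is smooth and stationary. By \eqref{gain} and interpolation, $\f^z=z+h(z)$ is continuous in $C^\infty$, which gives (c).
\end{proof}

\begin{proof}[Proof of corollary \ref{hodge}]
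The space $X=\Im D=(\ker D^*)^\perp$ is closed, and by the closed graph theorem the orthogonal projection $\Pi$ onto it is continuous on $C^\infty$. For small $\theta\in\ker D_+$ put
$$
Q_\theta(u)=Q(\bar\f+\theta+u)+(L_{\bar\f}-Q_{*|\bar\f})u .
$$
This operator has index $k$, and its linearization is strongly elliptic when $\theta$ and $u$ are small in $C^k$. For $u\in X$ it equals $Q(\bar\f+\theta+u)$, which lies in $X$.

Its flow preserves $X$. Indeed, suppose that $u_{t_0}\in X$ and let $w=u-\Pi u$. For $t$ near $t_0$,
$$
\partial_tw=(1-\Pi)\big(Q_\theta(u)-Q_\theta(\Pi u)\big)=(1-\Pi)L_tw,
$$
where $L_t$ is strongly elliptic with smooth coefficients. G\aa rding's inequality gives $\frac{d}{dt}\|w\|_{L^2}^2\leq C\|w\|_{L^2}^2$, so $w$ remains zero. Taking $\theta=0$ proves item 1.

For item 2 take $\theta=\f_0-\bar\f$ and $u_0=0$. The time-one map $S(\theta,u)$ of $Q_\theta$ is smooth near the origin of $C^{l,\gamma}\times C^{l,\gamma}$. In a norm $|\cdot|$ on $\mathcal X$ chosen as above, $\partial_uS$ has norm at most $e^{-\lambda}$ near the origin, and $|S(\theta,0)|\leq C\|\theta\|$. Hence $\|u_t\|\leq C\|\theta\|$ for all $t$. By the interior estimates, $u_t$ is also bounded in every $C^j$ for $t\geq\frac14$.

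The velocity $w_t=Q(\f_t)$ solves the linearized equation, so $|w_{t+1}|\leq e^{-\lambda}|w_t|$. G\aa rding's inequality gives $\|w_t\|_{L^2}\leq C\|w_0\|_{L^2}$ for $t\leq2$. The interior estimates now yield $\|w_t\|_{C^j}\leq C_j\|w_0\|_{L^2}e^{-\lambda t}$ for $t\geq1$. Integrating in time, $\f_t$ converges in $C^\infty$ to a stationary point.
\end{proof}

\end{document}
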